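\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{Solving Chance-Constrained Convex Programs\\ with the Optimal Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a convex function over a bounded set in $\R^n$, subject to the requirement that a random convex Lipschitz constraint fail with probability at most $\alpha$. The distribution is accessible only through samples, and the tail density of the constraint value is bounded by $M$. We prove that the number of samples needed to find a nearly globally optimal point whose failure probability is at most $\alpha+\delta$ equals
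\[
\min\left\{\frac{\alpha n}{\delta^2},\ \frac{M\sqrt n}{\delta^2},\ \frac{M^2}{\delta^3}\right\}
\]
up to logarithmic factors. The first term is the classical bound for sampling and discarding. The other two show that the cost grows only like $\sqrt n$ in moderate dimension and stops growing in high dimension. This holds even if the feasible set is nonconvex, although the estimator is then an enumeration. When the value-at-risk is convex, as in the classical log-concave and elliptical models, we give a stochastic approximation algorithm that attains the dimension-free bound using only function values, subgradients and projections, and without Slater's condition. With $K$ samples its objective error and excess risk are $\widetilde O(K^{-1/3})$. The lower bound holds already for linear inequalities with independent random right-hand sides, so the $K^{-1/2}$ rate known for expectation constraints does not extend to chance constraints.
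\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the chance-constrained program
\begin{equation}\label{eq:P}
\begin{array}{rl}
\min\limits_{x\in\cC} & f(x):=\E[F(x,\xi)]\\[3pt]
\text{s.t.} & \Prob[G(x,\xi)>0]\le\alpha .
\end{array}
\end{equation}
The set $\cC\subset\R^n$ is compact and convex, $F(\cdot,\xi)$ and $G(\cdot,\xi)$ are convex, and $\alpha$ is a prescribed risk level. A joint constraint on several inequalities is obtained by letting $G$ be their maximum. We suppose that \eqref{eq:P} is feasible, and write $x^*$ for an optimal solution and $f^*=f(x^*)$. The law of $\xi$ is unknown. We can draw independent samples from it and compute values and subgradients of the sampled functions. A point $x\in\cC$ is an \emph{$(\varepsilon,\delta)$-solution} if
\[
f(x)\le f^*+\varepsilon\qquad\text{and}\qquad \Prob[G(x,\xi)>0]\le\alpha+\delta .
\]
If exact feasibility is required, one solves the problem with $\alpha-\delta$ in place of $\alpha$.

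For convex \emph{expectation} constraints $\E[G(x,\xi)]\le0$, stochastic approximation (SA) is well understood. The cooperative method of \citet{LZ}, the primal-dual method of \citet{YNW} and the linearized proximal method of multipliers of \citet{ZZWX} converge at the rate $K^{-1/2}$ after $K$ samples, with no explicit dependence on $n$. Later work removes Slater's condition \citep{YLL} and finds approximate KKT points for smooth or weakly convex constraints \citep{AW,LX,CSWX,ZLXZ}. A chance constraint is the expectation of a discontinuous indicator function, so none of these results applies to it. \citet{ZZWX} close their paper by naming chance-constrained programs as a class that their method does not reach.

The literature on \eqref{eq:P}, which begins with \citet{CC59}, has followed three other routes. The first replaces the constraint by a convex inner approximation \citep{NS}, by sampled scenarios \citep{CC06}, or by a learned uncertainty set \citep{HHL}. These methods are efficient and give feasible points, but their objective values need not approach $f^*$.

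The second route enforces the constraint on a suitable fraction of the samples \citep{LA,Cal,CG}. It returns an $(\varepsilon,\delta)$-solution from $\widetilde O(\alpha n/\delta^2)$ samples, where $\widetilde O$ hides logarithmic factors. The sampled problem is NP-hard even when only the right-hand sides are random \citep{LAN}, and it is treated by integer programming or by local methods such as that of \citet{BSZ}. Margin bounds \citep{BM,Lauer} remove $n$ for special constraint classes. For one linear inequality with density at most $M$, they give a sample size of order $M^2/\delta^4$.

The third route applies SA to a smoothed probability or to a quantile \citep{ACV,KL,HPZZ}, with guarantees that are asymptotic or concern stationary points. For certain log-concave models, random walks give global solutions at a cost polynomial in $n$ \citep{KMT}. To our knowledge, two basic questions have remained open. How many samples does \eqref{eq:P} require? And can SA solve it globally at a dimension-free rate when its feasible set is convex?

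We answer both under the bounded-subgradient assumptions that are usual in SA, together with a bound $M$ on the tail density of $G(x,\xi)$. Scale the diameter of $\cC$ and the Lipschitz constants to one, and put
\begin{equation}\label{eq:Gamma}
\Gamma:=\min\{\alpha n,\ M\sqrt n,\ M^2/\delta\}.
\end{equation}
Theorem~\ref{th:sa} shows that, if the value-at-risk of $G(x,\xi)$ is convex in $x$, an SA algorithm finds an $(\varepsilon,\delta)$-solution with $\widetilde O(M^2\delta^{-3}+\varepsilon^{-2}\delta^{-1})$ samples and oracle calls. Theorem~\ref{th:gen} shows that $\widetilde O(\Gamma/\delta^2)$ samples suffice without this convexity when $f$ is known. Theorem~\ref{th:lower} shows that $\Omega(\Gamma/\delta^2)$ samples are necessary, even in the convex case. Thus the sample complexity is determined in all of $n,\alpha,\delta,M$ up to logarithms, and the SA algorithm is optimal when $n\ge(M/\delta)^2$ and $\varepsilon\ge\delta/M$.

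Several ingredients come from earlier work. The algorithm switches between objective and constraint steps as in \citet{Polyak} and \citet{LZ}. Its constraint direction rests on the formula for a quantile gradient as a conditional expectation \citep{Hong}, of which we prove a one-sided nonsmooth version. It tracks the risk by sampled differences arranged in a binary tree, a device from multilevel Monte Carlo and variance reduction \citep{Giles,Fang,AFKT}. The estimator of Theorem~\ref{th:gen} builds candidates on one sample and selects among them on another, as in \citet{HKLM}, using the perceptron argument of \citet{Nov}.

Two observations produce the new rates. First, the variance of a difference of two violation indicators is linear in the distance between the points, so every level of the tree has the same cost. Second, convexity of $G(\cdot,\xi)$ only provides candidates that satisfy the scenarios that a reference point satisfies. If the reference point minimizes the risk, this one-sided approximation is automatically two-sided, which makes a chaining argument possible.

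Section~\ref{sec:alg} presents the algorithm, the assumptions and the auxiliary lemmas, and Section~\ref{sec:rate} proves the convergence rate. Section~\ref{sec:gen} treats nonconvex feasible sets. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:concl} concludes.

\section{Algorithmic framework, assumptions and auxiliary lemmas}\label{sec:alg}

Throughout, $0<\delta\le\alpha\le1/4$ and $0<\varepsilon\le1$, and $\mu\in(0,1/2]$ is the permitted failure probability. We write $\Pi_{\cC}$ for the Euclidean projection, $[t]_+=\max\{t,0\}$, and $\E[W;A]=\E[W\one_A]$. The risk function and the value-at-risk are
\[
\pi(x,t):=\Prob[G(x,\xi)>t],\qquad q(x,\beta):=\inf\{t:\pi(x,t)\le\beta\}.
\]
Since $\pi(x,\cdot)$ is right-continuous, $q(x,\beta)\le t$ if and only if $\pi(x,t)\le\beta$. The oracle returns subgradients $v_0(x,\xi)$ of $F(\cdot,\xi)$ and $v_1(x,\xi)$ of $G(\cdot,\xi)$. All these functions are jointly measurable, and integrable in $\xi$.

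The algorithm estimates $\pi(x^k,\cdot)$ on a grid. If $x^k$ is nearly feasible, it takes a step on the objective. Otherwise it locates a band of constraint values near the upper $\alpha$-quantile and steps along the subgradient of a sample that falls in this band.

\begin{algorithm}[A stochastic band subgradient method]\label{alg}
Choose $x^0\in\cC$, numbers $\Delta,\gamma>0$ and integers $T,J,N_0,\dots,N_J$. Let $L=\lceil1/\gamma\rceil$, $\cT=\{2\gamma,3\gamma,\dots,L\gamma\}$ and $\cI=\emptyset$. For $k=0,\dots,T-1$, do the following.
\begin{description}
\item[Step 1.] Let $j=j(k)$ be the largest integer in $\{0,\dots,J\}$ such that $2^j$ divides $k$. Draw $N_j$ fresh samples, and let $\widehat\E$ denote the average over them. For $t\in\cT$, set
\[
\hat\pi_k(t)=
\begin{cases}
\widehat\E\big[\one\{G(x^k,\xi)>t\}\big], & j=J,\\[3pt]
\hat\pi_{k-2^j}(t)+\widehat\E\big[\one\{G(x^k,\xi)>t\}-\one\{G(x^{k-2^j},\xi)>t\}\big], & j<J .
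\end{cases}
\]
\item[Step 2.] If $\hat\pi_k(t)<\alpha+5\Delta$ for all $t\in\cT$, add $k$ to $\cI$, set $d^k=v_0(x^k,\xi)$ for a fresh sample $\xi$, and go to Step 4.
\item[Step 3.] Otherwise set
\[
s_k=\max\{t\in\cT:\hat\pi_k(t)\ge\alpha+5\Delta\},\qquad t_k=\max\{t\in\cT:\hat\pi_k(t)\ge\alpha+\Delta\}.
\]
Draw $\lceil1/\Delta\rceil$ fresh samples. Set $d^k=v_1(x^k,\xi)$ for the first of them that satisfies $s_k<G(x^k,\xi)\le t_k$, and $d^k=0$ if there is none.
\item[Step 4.] Set $x^{k+1}=\Pi_{\cC}(x^k-\frac\gamma2d^k)$.
\end{description}
Return $\hat x=|\cI|^{-1}\sum_{k\in\cI}x^k$, or $x^0$ if $\cI$ is empty.
\end{algorithm}

Each sample is evaluated at no more than two points. Apart from these oracle calls, an iteration needs one projection and $O(N_j+L)$ scalar operations for a histogram.

\begin{assumption}\label{as:diam}
The diameter of $\cC$ is at most $1$.
\end{assumption}
\begin{assumption}\label{as:lip}
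For all $x\in\cC$ and all $\xi$, $\|v_0(x,\xi)\|\le1$ and $\|v_1(x,\xi)\|\le1$.
\end{assumption}
\begin{assumption}\label{as:dens}
There is $M\ge\alpha$ such that, for every $x\in\cC$, the function $\bar\pi(x,t):=\min\{\pi(x,t),4\alpha\}$ is $M$-Lipschitz in $t$.
\end{assumption}
\begin{assumption}\label{as:cvx}
For every $\beta\in[\alpha,\alpha+\delta]$, the function $q(\cdot,\beta)$ is convex on $\cC$.
\end{assumption}

The value $1$ in Assumptions~\ref{as:diam} and~\ref{as:lip} is a normalization. With diameter $R$ and subgradient bounds $\kappa_f,\kappa_g$, one replaces $\varepsilon$ by $\varepsilon/(\kappa_fR)$ and $M$ by $M\kappa_gR$.

Assumption~\ref{as:dens} bounds the density of $G(x,\xi)$ only on its upper tail of mass $4\alpha$. It holds, for instance, if $G$ contains an independent additive term with density at most $M$. For small $\alpha$, a Gaussian $G(x,\xi)$ with standard deviation at least $s$ has tail density $O(\alpha\sqrt{\log(1/\alpha)}/s)$. The requirement $M\ge\alpha$ can be met by enlarging $M$.

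Assumption~\ref{as:cvx} says that the sets $\{(x,t):\Prob[G(x,\xi)\le t]\ge1-\beta\}$ are convex. It holds if $G$ is jointly convex in $(x,\xi)$ and the law of $\xi$ is log-concave \citep{Prekopa} or, more generally, quasi-concave \citep{Borell}. It also holds for one linear inequality whose coefficients are elliptically distributed \citep{CE}, or log-concave and symmetric about their mean \citep{LLS}. We do not use this assumption in Section~\ref{sec:gen}.

The first lemma describes how the risk depends on $x$.

\begin{lemma}\label{lem:basic}
Let Assumptions~\ref{as:lip} and~\ref{as:dens} hold. Let $x,y\in\cC$, $d=\|x-y\|$ and $t\in\R$. Then $|\bar\pi(x,t)-\bar\pi(y,t)|\le Md$. If $\pi(x,t)+Md<4\alpha$, then also
\[
\Prob\big[\one\{G(x,\xi)>t\}\ne\one\{G(y,\xi)>t\}\big]\le2Md .
\]
\end{lemma}
\begin{proof}
Assumption~\ref{as:lip} gives $|G(x,\xi)-G(y,\xi)|\le d$. Hence $\bar\pi(y,t)\le\bar\pi(x,t-d)\le\bar\pi(x,t)+Md$, and symmetry gives the first claim. The two indicators can differ only if $t-d<G(x,\xi)\le t+d$. Under the additional hypothesis $\bar\pi(x,t-d)<4\alpha$, so this event has probability $\bar\pi(x,t-d)-\bar\pi(x,t+d)\le2Md$.
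\end{proof}

Next we show that a sample from a quantile band gives, in expectation, a direction that separates $x$ from the feasible set. The inequality has no bias term and requires no differentiability.

\begin{lemma}\label{lem:band}
Let Assumptions~\ref{as:diam}--\ref{as:cvx} hold. Let $x\in\cC$, and let $s<t$ satisfy $\alpha\le\pi(x,t)<\pi(x,s)\le\alpha+\delta$. Then, for every feasible point $u$ of \eqref{eq:P},
\[
\E\big[\langle v_1(x,\xi),x-u\rangle\ \big|\ s<G(x,\xi)\le t\big]\ge s .
\]
\end{lemma}
\begin{proof}
For an integrable random variable $W$, let $q_W(\beta)=\inf\{c:\Prob[W>c]\le\beta\}$. The formula of \citet{RU} states that, for $b\in(0,1)$,
\begin{equation}\label{eq:RU}
S_b(W):=\int_0^bq_W(\beta)\,d\beta=\min_{c\in\R}\big\{bc+\E[W-c]_+\big\}.
\end{equation}
It implies $S_b(W)\ge\E[W;A]$ for every event $A$ of probability $b$, with equality if $A$ has the form $\{W>c\}$.

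Put $b=\pi(x,t)$, $b'=\pi(x,s)$, $Z=G(x,\xi)$ and $D=\langle v_1(x,\xi),u-x\rangle$, so that $|D|\le1$. By Assumption~\ref{as:cvx}, the function $Q(y)=\int_b^{b'}q(y,\beta)\,d\beta$ is convex. For $\tau\in(0,1]$ we have $G(x+\tau(u-x),\xi)\ge Z+\tau D$. Quantiles are monotone, so
\[
Q(x+\tau(u-x))\ge S_{b'}(Z+\tau D)-S_b(Z+\tau D).
\]
The event $\{Z>s\}$ has probability $b'$, which gives
\[
S_{b'}(Z+\tau D)\ge S_{b'}(Z)+\tau\E[D;Z>s].
\]
Assumption~\ref{as:dens} implies $\Prob[Z=t]=0$. Taking $c=t$ in \eqref{eq:RU} and using dominated convergence, we get
\[
S_b(Z+\tau D)\le bt+\E[Z+\tau D-t]_+=S_b(Z)+\tau\E[D;Z>t]+o(\tau).
\]
Since $Q(x)=S_{b'}(Z)-S_b(Z)$, convexity of $Q$ yields
\[
Q(u)-Q(x)\ge\liminf_{\tau\downarrow0}\frac{Q(x+\tau(u-x))-Q(x)}{\tau}\ge\E[D;s<Z\le t].
\]
Feasibility gives $q(u,\beta)\le0$ for $\beta\ge\alpha$, so $Q(u)\le0$. Also $q(x,\beta)\ge s$ for $\beta<b'$, so $Q(x)\ge s(b'-b)$. Dividing by $b'-b=\Prob[s<Z\le t]$ proves the claim.
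\end{proof}

For the rest of this section and for Section~\ref{sec:rate}, the parameters of Algorithm~\ref{alg} are
\begin{equation}\label{eq:par}
\begin{gathered}
\Delta=\frac\delta9,\qquad \gamma=\min\Big\{\varepsilon,\frac\Delta M\Big\},\qquad T=\Big\lceil\frac{32}{\gamma^2}\log\frac2\mu\Big\rceil,\qquad J=\Big\lfloor\log_2\frac\alpha\Delta\Big\rfloor+1,\\
\Lambda=\log\frac{4TL}{\mu},\qquad N_j=\Big\lceil\frac{8\cdot2^j(J+1)^2\Lambda}{\Delta}\Big\rceil .
\end{gathered}
\end{equation}
In particular, $M\gamma\le\Delta$ and $2^{J-1}\Delta\le\alpha<2^J\Delta$. The following lemma shows that Step 1 is accurate on the relevant part of the tail.

\begin{lemma}\label{lem:track}
Let Assumptions~\ref{as:diam}--\ref{as:dens} hold. With probability at least $1-\mu/2$,
\begin{equation}\label{eq:track}
|\hat\pi_k(t)-\pi(x^k,t)|\le\Delta\quad\text{for all $k<T$ and all $t\in\cT$ with $\pi(x^k,t)\le2\alpha$.}
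\end{equation}
\end{lemma}
\begin{proof}
Let $e_k(t)$ be the difference between the sample average formed in Step 1 of iteration $k$ and its expectation given the past. Fix $k$, put $j=j(k)$, condition on the past, and let $t\in\cT$ satisfy $\pi(x^k,t)\le3\alpha$.

If $j=J$, the averaged variable has second moment at most $3\alpha\le3\cdot2^J\Delta$. If $j<J$, then $d=\|x^k-x^{k-2^j}\|\le2^j\gamma/2$, so $Md\le2^{j-1}\Delta\le\alpha/2$. Lemma~\ref{lem:basic} then bounds the second moment by $2^j\Delta$. In both cases the variable lies in $[-1,1]$. With $a=\Delta/(J+1)$, Bernstein's inequality gives
\[
\Prob[|e_k(t)|>a]\le2\exp\Big(-\frac{N_ja^2}{6\cdot2^j\Delta+4a/3}\Big)\le2e^{-\Lambda}.
\]
By a union bound, with probability at least $1-\mu/2$ we have $|e_k(t)|\le a$ for all pairs $(k,t)$ with $\pi(x^k,t)\le3\alpha$.

Suppose this event occurs and $\pi(x^k,t)\le2\alpha$. The map $k\mapsto k-2^{j(k)}$ deletes the lowest nonzero binary digit of $k$, and we iterate it until we reach a multiple of $2^J$. This visits at most $J+1$ indices $l$, including $k$, and $\hat\pi_k(t)-\pi(x^k,t)$ is the sum of the corresponding errors $e_l(t)$. Each such $l$ satisfies $0\le k-l<2^J$, hence $M\|x^k-x^l\|\le2^{J-1}\Delta\le\alpha$. Lemma~\ref{lem:basic} gives $\pi(x^l,t)\le3\alpha$, so each error is at most $a$ in absolute value.
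\end{proof}

The estimates $\hat\pi_k$ need not be monotone, and we have no control over them where the risk is large. This is why the thresholds in Step 3 are found by scanning the grid from the top.

\begin{lemma}\label{lem:thr}
Let Assumptions~\ref{as:diam}--\ref{as:dens} and \eqref{eq:track} hold. If $k\in\cI$, then $\pi(x^k,2\gamma)\le\alpha+7\Delta$. If $k\notin\cI$, then
\[
\alpha\le\pi(x^k,t_k)\le\alpha+3\Delta,\qquad \alpha+4\Delta\le\pi(x^k,s_k)\le\alpha+7\Delta .
\]
\end{lemma}
\begin{proof}
Fix $b\in\{\alpha+\Delta,\alpha+5\Delta\}$, and note that $b+2\Delta\le2\alpha$. Let $\tau$ be the largest grid point with $\hat\pi_k(\tau)\ge b$, and let $\tau=2\gamma$ if there is none. We show by downward induction that $\pi(x^k,t)\le b+2\Delta$ for all grid points $t\ge\tau$.

Since $G(x^k,\xi)\le G(x^*,\xi)+1$ and $L\gamma\ge1$, we have $\pi(x^k,L\gamma)\le\pi(x^*,0)\le\alpha$. If the claim holds at a grid point $t>\tau$, then \eqref{eq:track} applies at $t$ and gives $\pi(x^k,t)<b+\Delta$. Assumption~\ref{as:dens} and $M\gamma\le\Delta$ give the claim at $t-\gamma$.

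This proves the three upper bounds. It also shows that \eqref{eq:track} applies at $\tau$. Therefore $\hat\pi_k(\tau)\ge b$ implies $\pi(x^k,\tau)\ge b-\Delta$, which gives the lower bounds.
\end{proof}

\section{High probability convergence rate}\label{sec:rate}

We now combine the lemmas to obtain global optimality. No constraint qualification is needed.

\begin{theorem}\label{th:sa}
Let Assumptions~\ref{as:diam}--\ref{as:cvx} hold, and run Algorithm~\ref{alg} with the parameters \eqref{eq:par}. With probability at least $1-\mu$, the output $\hat x$ is an $(\varepsilon,\delta)$-solution of \eqref{eq:P}. The number of samples is at most
\[
\frac{10(J+2)^3\Lambda T}{\Delta}=\widetilde O\Big(\frac{M^2}{\delta^3}+\frac1{\varepsilon^2\delta}\Big),
\]
and neither this bound nor its logarithmic factors depend on $n$.
\end{theorem}
\begin{proof}
Let $\cF_k$ be generated by all samples drawn up to the end of Step 1 of iteration $k$. Put $Y_k=\langle d^k,x^k-x^*\rangle\in[-1,1]$ and $y_k=\E[Y_k\mid\cF_k]$. Since the projection is nonexpansive,
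\[
\|x^{k+1}-x^*\|^2\le\|x^k-x^*\|^2-\gamma Y_k+\gamma^2/4 .
\]
Summing gives $\sum_kY_k\le1/\gamma+\gamma T/4$, where $1/\gamma\le\gamma T/32$. By the Azuma--Hoeffding inequality, $\sum_k(y_k-Y_k)\le\gamma T/4$ except with probability $\exp(-\gamma^2T/32)\le\mu/2$. Hence, with probability at least $1-\mu$, both \eqref{eq:track} and
\begin{equation}\label{eq:sum}
\sum_{k=0}^{T-1}(y_k-\gamma)<0
\end{equation}
hold. We work on this event.

Let $k\notin\cI$. By Lemma~\ref{lem:thr}, the band in Step 3 has probability at least $\Delta$ and satisfies the hypothesis of Lemma~\ref{lem:band}. One of the $\lceil1/\Delta\rceil$ samples falls in the band with probability at least $1-1/e>1/2$. Given that this happens, the first such sample has the law of $\xi$ conditioned on the band. Therefore $y_k\ge s_k/2\ge\gamma$.

For $k\in\cI$, convexity gives $y_k\ge f(x^k)-f^*$. Thus \eqref{eq:sum} shows that $\cI$ is nonempty and that $\sum_{k\in\cI}(f(x^k)-f^*-\gamma)<0$. It follows that $f(\hat x)\le f^*+\gamma\le f^*+\varepsilon$.

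Lemma~\ref{lem:thr} also gives $q(x^k,\alpha+7\Delta)\le2\gamma$ for $k\in\cI$. By Assumption~\ref{as:cvx} the same holds at $\hat x$, that is, $\pi(\hat x,2\gamma)\le\alpha+7\Delta$. Assumption~\ref{as:dens} then yields $\pi(\hat x,0)\le\alpha+9\Delta=\alpha+\delta$.

It remains to count the samples. We have $2^J\le2\alpha/\Delta\le2/\gamma\le T$. So at most $2T/2^J$ iterations have $j(k)=J$, and at most $T/2^j$ have $j(k)=j<J$. Since $N_j\le9\cdot2^j(J+1)^2\Lambda/\Delta$, Step 1 uses at most $9(J+2)(J+1)^2\Lambda T/\Delta$ samples in total. Steps 2 and 3 use at most $2T/\Delta$.
\end{proof}

For fixed $\alpha$ and $M$, taking $\varepsilon=\delta$ shows that $K$ samples give objective error and excess risk $\widetilde O(K^{-1/3})$. Estimating the risk afresh at every iteration would cost $\widetilde O(\alpha/\delta^2)$ samples each time and lead to the rate $K^{-1/4}$. The tree reduces the average cost of an estimate to $\widetilde O(1/\delta)$, which is also the cost of finding one sample in the band.

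\section{Sample complexity for nonconvex feasible sets}\label{sec:gen}

In this section we drop Assumption~\ref{as:cvx}, so the feasible set may be nonconvex or disconnected. We take the objective $f$ to be known, and we count samples but not computation. The symbols $\Delta,J,\Lambda$ are redefined. Let
\[
\Delta=\frac\delta4,\qquad J=\Big\lceil\log_2\frac\alpha\Delta\Big\rceil,\qquad r_j=\frac{2^j\Delta}{M},\qquad d_j=\min\big\{n,\lceil r_j^{-2}\rceil\big\}\quad(0\le j\le J).
\]
Then $\alpha\le2^J\Delta<2\alpha$. Consequently $r_j<2$ and $d_j\le\min\{n,5r_j^{-2}\}\le\sqrt{5n}/r_j$. With $\Gamma$ as in \eqref{eq:Gamma}, this gives
\begin{equation}\label{eq:ent}
2^j\Delta\,d_j=Mr_jd_j\le\min\{2\alpha n,\ \sqrt5M\sqrt n,\ 5M^2/\Delta\}\le20\Gamma .
\end{equation}
Put $I=\lceil1/\varepsilon\rceil+1$, and define the nonempty compact convex sets
\[
\cC_i=\{x\in\cC:f(x)\le\min\nolimits_{\cC}f+i\varepsilon\},\qquad i=0,\dots,I-1 .
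\]

The estimator uses two independent samples, each of size $N$. From the first it builds finite candidate sets $X_{ij}\subset\cC_i$. If $d_j=n$, then $X_{ij}$ is a maximal $r_j$-separated subset of $\cC_i$. If $d_j<n$, then $X_{ij}$ consists of all points that can be reached from a fixed point of $\cC_i$ by at most $d_j$ updates
\begin{equation}\label{eq:upd}
x\leftarrow\Pi_{\cC_i}\big(x-r_jv_1(x,\xi)\big),
\end{equation}
where each $\xi$ is taken from the first sample. In the first case a volume comparison gives $|X_{ij}|\le(1+2/r_j)^n$, and in the second case $|X_{ij}|\le(N+1)^{d_j}$. So in both cases
\[
|X_{ij}|\le B^{d_j},\qquad B:=N+1+2/r_0 .
\]

A \emph{chain of index $i$} is a tuple $(x_0,\dots,x_J)$ with $x_j\in X_{ij}$. Its violation sets are
\[
V_j=\{\xi:G(x_j,\xi)>r_j\}\quad(0\le j\le J),\qquad V_{J+1}=\emptyset .
\]
Let $\widehat\Prob$ be the empirical measure of the second sample, and let $\triangle$ denote the symmetric difference. A chain is \emph{admissible} if
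\begin{equation}\label{eq:adm}
\widehat\Prob(V_0)\le\alpha+2\Delta\qquad\text{and}\qquad\widehat\Prob(V_j\triangle V_{j+1})\le10\cdot2^j\Delta\quad(0\le j\le J).
\end{equation}
The estimator returns the point $x_0$ of an admissible chain of smallest index, or an arbitrary point if no chain is admissible. We require
\begin{equation}\label{eq:N}
N\ge\frac{2560(J+1)^2\Lambda\Gamma}{\Delta^2},\qquad\Lambda:=\log\frac{8IB(J+1)}{\mu}.
\end{equation}
Since $\Lambda$ depends only logarithmically on $N$, some $N=\widetilde O(\Gamma/\delta^2)$ satisfies \eqref{eq:N}. By \eqref{eq:ent},
\begin{equation}\label{eq:theta}
N\theta_j\ge2d_j\Lambda,\qquad\text{where }\ \theta_j:=\frac{\Delta}{64\cdot2^j(J+1)^2}.
\end{equation}

We first show that the candidates approximate any fixed point from one side.

\begin{lemma}\label{lem:cand}
Let Assumptions~\ref{as:diam} and~\ref{as:lip} and condition \eqref{eq:N} hold. Fix $i$ and $u\in\cC_i$. With probability at least $1-\mu/2$ over the first sample, there is a chain of index $i$ such that
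\[
\Prob[G(x_j,\xi)>r_j,\ G(u,\xi)\le0]\le\Delta\qquad(0\le j\le J).
\]
\end{lemma}
\begin{proof}
Fix $j$, and let $A(x)=\{\xi:G(x,\xi)>r_j,\ G(u,\xi)\le0\}$. If $d_j=n$, some $x\in X_{ij}$ lies within distance $r_j$ of $u$, and then $A(x)$ is empty.

Suppose $d_j<n$. Split the first sample into $d_j+1$ blocks of size $\lfloor N/(d_j+1)\rfloor$. By \eqref{eq:theta}, this size is at least $\Lambda/\Delta$. For the analysis only, process the blocks in order, starting from the fixed point of $\cC_i$. If the current block contains some $\xi\in A(x)$, where $x$ is the current point, apply \eqref{eq:upd} with the first such $\xi$. Otherwise keep $x$.

For $\xi\in A(x)$, convexity gives $\langle v_1(x,\xi),x-u\rangle>r_j$. Hence every update decreases $\|x-u\|^2$ by more than $r_j^2$. There are therefore at most $d_j$ updates, all visited points belong to $X_{ij}$, and some block causes no update.

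The point at the start of a block is independent of that block. So the probability that some block starts with $\Prob(A(x))>\Delta$ and causes no update is at most $(d_j+1)e^{-\Lambda}$. Since $d_j+1\le B$, this is at most $\mu/(2(J+1))$. A union bound over $j$ completes the proof.
\end{proof}

Next we control the sampling error along all chains at once.

\begin{lemma}\label{lem:chain}
Let \eqref{eq:N} hold, and condition on the first sample. With probability at least $1-\mu/2$, the following statements hold for every chain.
\begin{enumerate}
\item[(i)] If $\Prob(V_0)\le\alpha+\Delta$ and $\Prob(V_j\triangle V_{j+1})\le9\cdot2^j\Delta$ for all $j\le J$, then the chain is admissible.
\item[(ii)] If the chain is admissible, then $\Prob(V_0)\le\alpha+3\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w_j=\Prob(V_j\triangle V_{j+1})$. The functions $\one_{V_j\triangle V_{j+1}}$ and $\one_{V_j}-\one_{V_{j+1}}$ take values in $[-1,1]$ and have second moment $w_j$. By Bernstein's inequality, the empirical mean of each differs from its expectation by at most
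\begin{equation}\label{eq:bern}
\sqrt{2w_j\theta_j}+2\theta_j,
\end{equation}
except with probability $2e^{-N\theta_j}$. Since $d_{j+1}\le d_j$, there are at most $IB^{2d_j}$ pairs $(V_j,V_{j+1})$. By \eqref{eq:theta},
\[
4IB^{2d_j}e^{-N\theta_j}\le\frac{\mu}{2(J+1)}.
\]
Hence, with probability at least $1-\mu/2$, the bound \eqref{eq:bern} holds for both functions, all pairs and all $j$.

Suppose a chain satisfies $w_j\le21\cdot2^j\Delta$ for all $j$. Then \eqref{eq:bern} is at most
\[
\Big(\sqrt{42/64}+\frac1{32}\Big)\frac{\Delta}{J+1}\le\frac\Delta{J+1}.
\]
The identity $\one_{V_0}=\sum_{j=0}^J(\one_{V_j}-\one_{V_{j+1}})$ then gives $|\widehat\Prob(V_0)-\Prob(V_0)|\le\Delta$. We also have $\widehat\Prob(V_j\triangle V_{j+1})\le w_j+\Delta$. These two bounds prove (i).

For an admissible chain, \eqref{eq:bern} and $\sqrt{2w_j\theta_j}\le w_j/2+\theta_j$ give $w_j\le10\cdot2^j\Delta+w_j/2+3\theta_j$. Thus $w_j\le21\cdot2^j\Delta$ for all $j$, and (ii) follows from $|\widehat\Prob(V_0)-\Prob(V_0)|\le\Delta$.
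\end{proof}

\begin{theorem}\label{th:gen}
Let Assumptions~\ref{as:diam}--\ref{as:dens} hold, and let $f$ be known. If $N$ satisfies \eqref{eq:N}, the estimator returns an $(\varepsilon,\delta)$-solution of \eqref{eq:P} with probability at least $1-\mu$. In particular,
\[
\widetilde O\left(\min\Big\{\frac{\alpha n}{\delta^2},\ \frac{M\sqrt n}{\delta^2},\ \frac{M^2}{\delta^3}\Big\}\right)
\]
samples suffice. The hidden factor is polylogarithmic in $M$, $1/\delta$, $1/\varepsilon$ and $1/\mu$.
\end{theorem}
\begin{proof}
Let $i^*$ be the smallest index with $x^*\in\cC_{i^*}$. It exists because $f$ varies by at most $1$ on $\cC$, and $f\le f^*+\varepsilon$ on $\cC_{i^*}$. By Lemma~\ref{lem:basic}, the function $\bar\pi(\cdot,0)$ is continuous. Let $u$ minimize it over $\cC_{i^*}$, and put
\[
V^*=\{\xi:G(u,\xi)>0\},\qquad\alpha^*=\Prob(V^*)\le\alpha .
\]
With probability at least $1-\mu$, the conclusions of Lemma~\ref{lem:cand}, for this $u$, and of Lemma~\ref{lem:chain} both hold.

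The chain given by Lemma~\ref{lem:cand} satisfies $\Prob(V_j\setminus V^*)\le\Delta$. On the other hand, Assumption~\ref{as:dens} and the minimality of $u$ give
\[
\Prob(V_j)=\pi(x_j,r_j)\ge\bar\pi(x_j,0)-Mr_j\ge\alpha^*-2^j\Delta .
\]
Consequently,
\[
\Prob(V_j\triangle V^*)=\alpha^*-\Prob(V_j)+2\,\Prob(V_j\setminus V^*)\le3\cdot2^j\Delta\qquad(0\le j\le J).
\]
The bound $3\cdot2^j\Delta$ also holds for $j=J+1$, because $\Prob(V^*)\le\alpha\le2^J\Delta$. The triangle inequality gives $\Prob(V_j\triangle V_{j+1})\le9\cdot2^j\Delta$. Moreover, $\Prob(V_0)\le\alpha+\Delta$. By Lemma~\ref{lem:chain}(i), this chain is admissible.

The returned point $\hat x$ therefore comes from an admissible chain of index at most $i^*$, so $f(\hat x)\le f^*+\varepsilon$. Lemma~\ref{lem:chain}(ii) gives $\pi(\hat x,r_0)\le\alpha+3\Delta$. Since $Mr_0=\Delta$, Assumption~\ref{as:dens} gives $\pi(\hat x,0)\le\alpha+4\Delta=\alpha+\delta$.
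\end{proof}

\section{A matching lower bound}\label{sec:lower}

We now show that the bound of Theorem~\ref{th:gen} cannot be improved by more than logarithmic factors, even under Assumption~\ref{as:cvx}. The algorithm may know $\cC$, $f$ and $G$, observe each sample in full, and use unlimited computation. The proof follows Assouad's method \citep[see][]{Tsy}.

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ with the following property. Let $n\ge1$, $\alpha\le1/4$, $\delta\le\alpha/192$ and $M\ge\alpha$. There is a finite family of instances of \eqref{eq:P} with common $\cC$ and $G$, with $f\equiv0$, and satisfying Assumptions~\ref{as:diam}--\ref{as:cvx}, such that every randomized algorithm using $K\le c_0\Gamma/\delta^2$ samples returns, on some instance, a point with
\[
\pi(\hat x,0)>\alpha+\delta
\]
with probability greater than $1/4$. The constraint is a system of linear inequalities with independent random right-hand sides.
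\end{theorem}
\begin{proof}
\emph{Parameters.} Set
\[
m=\min\Big\{n,\Big\lfloor\Big(\frac M{192\delta}\Big)^2\Big\rfloor\Big\},\quad
w=\min\Big\{\alpha,\frac M{12\sqrt m}\Big\},\quad
a=\frac1{2\sqrt m},\quad c=\frac w{2ma},\quad\theta=\frac{8\delta}w .
\]
Then $m\ge1$ and $w\ge16\delta$, so $\theta\le1/2$. Using $m\ge\min\{n,\frac12(M/(192\delta))^2\}$ and $\alpha\ge192\delta$, we obtain
\begin{equation}\label{eq:mw}
mw=\min\{\alpha m,\ M\sqrt m/12\}\ge\Gamma/3300 .
\end{equation}

\emph{The instances.} For $\kappa\in\{-1,1\}$, define
\[
\rho_\kappa(s)=
\begin{cases}
3c,&s\le-3a,\\
(2-\kappa\theta)c,&-3a<s\le-a,\\
(1+\kappa\theta)c,&-a<s\le a,\\
0,&s>a,
\end{cases}
\qquad h_\kappa(s)=\int_s^\infty\rho_\kappa(s')\,ds' .
\]
The function $\rho_\kappa$ is nonincreasing, so $h_\kappa$ is convex. Let $P_\kappa$ be the law with distribution function $e^{-h_\kappa}$. Put $A=-\log(1-\alpha)\ge w$ and
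\[
h_0(s)=\big[A-w(1-\theta)-Ms/2\big]_+ .
\]
For $\sigma\in\{-1,1\}^m$, let $\xi=(\xi_0,\xi_1,\dots,\xi_m,\xi_1',\dots,\xi_m')$ have independent components. The component $\xi_0$ has distribution function $e^{-h_0}$, while $\xi_i\sim P_{\sigma_i}$ and $\xi_i'\sim P_{-\sigma_i}$. Take $\cC=[-a,a]^m\times\{0\}^{n-m}$ and
\[
G(x,\xi)=\max\Big\{\xi_0,\ \max_{i\le m}(\xi_i-x_i),\ \max_{i\le m}(\xi_i'+x_i)\Big\}.
\]
Assumptions~\ref{as:diam} and~\ref{as:lip} hold. By independence, $\pi(x,t)=1-e^{-H(x,t)}$, where
\[
H(x,t)=h_0(t)+\sum_{i=1}^m\big[h_{\sigma_i}(t+x_i)+h_{-\sigma_i}(t-x_i)\big].
\]
The function $H$ is jointly convex, and its sublevel sets are the epigraphs of the functions $q(\cdot,\beta)$. This gives Assumption~\ref{as:cvx}. It is nonnegative and Lipschitz in $t$ with constant $M/2+6mc=M/2+6w\sqrt m\le M$, which gives Assumption~\ref{as:dens}.

For $x\in\cC$, direct substitution yields
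\begin{equation}\label{eq:H}
H(x,0)=A+\frac{8\delta}m\sum_{i=1}^m\Big(1-\frac{\sigma_ix_i}a\Big).
\end{equation}
All terms of the sum are nonnegative, and the point with $x_i=a\sigma_i$ is feasible. If $\sigma_ix_i\le0$ for at least $m/4$ indices, then $H(x,0)\ge A+2\delta$, and so
\begin{equation}\label{eq:bad}
\pi(x,0)\ge\alpha+(1-\alpha)(1-e^{-2\delta})\ge\alpha+\tfrac32\delta(1-\delta)>\alpha+\delta .
\end{equation}

\emph{The information in one sample.} Let $\varphi_\kappa=\rho_\kappa e^{-h_\kappa}$ be the density of $P_\kappa$. Since $h_1(-3a)=h_{-1}(-3a)=6ac$, the two densities coincide outside $(-3a,a]$. This interval has probability at most $6ac=3w/m$ under either law. On it we have $|h_1-h_{-1}|\le4ac\theta\le\theta/2$, and hence
\[
\Big|\log\frac{\varphi_1}{\varphi_{-1}}\Big|\le\log\frac{1+\theta}{1-\theta}+\frac\theta2\le3\theta .
\]
Changing the sign of $\sigma_i$ exchanges the laws of $\xi_i$ and $\xi_i'$. We use the inequality $(y-z)\log(y/z)\le(y+z)\log^2(y/z)$ for $y,z>0$. The Kullback--Leibler divergence between the two resulting laws of $\xi$ is then
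\[
\int(\varphi_1-\varphi_{-1})\log\frac{\varphi_1}{\varphi_{-1}}\le9\theta^2\cdot\frac{6w}m=\frac{3456\,\delta^2}{mw}.
\]
By \eqref{eq:mw}, we can choose $c_0$ so that the divergence for $K\le c_0\Gamma/\delta^2$ samples is at most $1/50$. Pinsker's inequality then bounds the total variation distance by $1/10$.

\emph{Conclusion.} Draw $\sigma$ uniformly at random. For each $i$, any estimate of $\sigma_i$ is wrong with probability at least $(1-1/10)/2=9/20$. Apply this to the sign of $\hat x_i$. The fraction $W\in[0,1]$ of indices with $\sigma_i\hat x_i\le0$ satisfies $\E W\ge9/20$, so
\[
\Prob[W\ge1/4]\ge\frac{9/20-1/4}{3/4}>\frac14 .
\]
The same inequality holds for at least one fixed $\sigma$, and \eqref{eq:bad} completes the proof.
\end{proof}

These instances have a single feasible point, but the difficulty does not come from a failure of Slater's condition. Add a variable $y\in[-3,3]$, minimize $y$, and replace $G$ by $G-y$. The diameter and the Lipschitz constants change by absolute factors, and $G-y\le-1/2$ almost surely at $y=3$. The optimal value is at most $0$. A $(\delta/(2M),\delta/2)$-solution $(\hat x,\hat y)$ of this problem satisfies $\pi(\hat x,0)\le\alpha+\delta$, so the same lower bound applies.

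When $n\ge(M/\delta)^2$, we have $\Gamma/\delta^2=M^2/\delta^3$. This matches Theorem~\ref{th:sa} up to logarithms for $\varepsilon\ge\delta/M$. In particular, no method has a dimension-free rate better than $K^{-1/3}$ on this class.

\section{Conclusion}\label{sec:concl}

Under a tail density bound, the sample complexity of chance-constrained convex programming is $\min\{\alpha n,M\sqrt n,M^2/\delta\}/\delta^2$ up to logarithmic factors. It is the same for convex and nonconvex feasible sets. Convexity of the value-at-risk brings a computational benefit: it allows a projected subgradient method to find a global solution with the optimal dimension-free number of samples.

The results have several limits. The estimator of Section~\ref{sec:gen} takes exponential time and requires a known objective. For a convex value-at-risk, we do not know whether a polynomial-time method attains the bound $M\sqrt n/\delta^2$ in the intermediate range of dimensions. The logarithmic factors have not been optimized, and the term $\varepsilon^{-2}\delta^{-1}$ in Theorem~\ref{th:sa}, which dominates when $\varepsilon<\delta/M$, is not matched by our lower bound. Finally, the analysis uses conservative constants, and the practical performance of Algorithm~\ref{alg} remains to be tested.

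\begin{thebibliography}{99}\small
\bibitem[Alacaoglu and Wright(2023)]{AW} Alacaoglu A, Wright SJ (2023) Complexity of single loop algorithms for nonlinear programming with stochastic objective and constraints. arXiv:2311.00678.
\bibitem[Andrieu et al.(2011)]{ACV} Andrieu L, Cohen G, V\'azquez-Abad FJ (2011) Gradient-based simulation optimization under probability constraints. \emph{Eur. J. Oper. Res.} 212.
\bibitem[Asi et al.(2021)]{AFKT} Asi H, Feldman V, Koren T, Talwar K (2021) Private stochastic convex optimization: Optimal rates in $\ell_1$ geometry. \emph{Proc. ICML}.
\bibitem[Bai et al.(2021)]{BSZ} Bai X, Sun J, Zheng X (2021) An augmented Lagrangian decomposition method for chance-constrained optimization problems. \emph{INFORMS J. Comput.} 33.
\bibitem[Bartlett and Mendelson(2002)]{BM} Bartlett PL, Mendelson S (2002) Rademacher and Gaussian complexities: Risk bounds and structural results. \emph{J. Mach. Learn. Res.} 3.
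\bibitem[Borell(1975)]{Borell} Borell C (1975) Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6.
\bibitem[Calafiore(2010)]{Cal} Calafiore GC (2010) Random convex programs. \emph{SIAM J. Optim.} 20.
\bibitem[Calafiore and Campi(2006)]{CC06} Calafiore GC, Campi MC (2006) The scenario approach to robust control design. \emph{IEEE Trans. Automat. Control} 51.
\bibitem[Calafiore and El Ghaoui(2006)]{CE} Calafiore GC, El Ghaoui L (2006) On distributionally robust chance-constrained linear programs. \emph{J. Optim. Theory Appl.} 130.
\bibitem[Campi and Garatti(2011)]{CG} Campi MC, Garatti S (2011) A sampling-and-discarding approach to chance-constrained optimization: Feasibility and optimality. \emph{J. Optim. Theory Appl.} 148.
\bibitem[Charnes and Cooper(1959)]{CC59} Charnes A, Cooper WW (1959) Chance-constrained programming. \emph{Management Sci.} 6.
\bibitem[Cui et al.(2026)]{CSWX} Cui Y, Shi Q, Wang X, Xiao X (2026) A Fletcher's augmented Lagrangian-based stochastic first-order method for nonconvex equality-constrained optimization. arXiv:2606.28230.
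\bibitem[Fang et al.(2018)]{Fang} Fang C, Li CJ, Lin Z, Zhang T (2018) SPIDER: Near-optimal non-convex optimization via stochastic path-integrated differential estimator. \emph{Proc. NeurIPS}.
\bibitem[Giles(2008)]{Giles} Giles MB (2008) Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56.
\bibitem[Hong(2009)]{Hong} Hong LJ (2009) Estimating quantile sensitivities. \emph{Oper. Res.} 57.
\bibitem[Hong et al.(2021)]{HHL} Hong LJ, Huang Z, Lam H (2021) Learning-based robust optimization: Procedures and statistical guarantees. \emph{Management Sci.} 67.
\bibitem[Hopkins et al.(2022)]{HKLM} Hopkins M, Kane DM, Lovett S, Mahajan G (2022) Realizable learning is all you need. \emph{Proc. COLT}.
\bibitem[Hu et al.(2022)]{HPZZ} Hu J, Peng Y, Zhang G, Zhang Q (2022) A stochastic approximation method for simulation-based quantile optimization. \emph{INFORMS J. Comput.} 34.
\bibitem[Kannan and Luedtke(2021)]{KL} Kannan R, Luedtke JR (2021) A stochastic approximation method for approximating the efficient frontier of chance-constrained nonlinear programs. \emph{Math. Program. Comput.} 13.
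\bibitem[Kannan et al.(1995)]{KMT} Kannan R, Mount J, Tayur S (1995) A randomized algorithm to optimize over certain convex sets. \emph{Math. Oper. Res.} 20.
\bibitem[Lagoa et al.(2005)]{LLS} Lagoa CM, Li X, Sznaier M (2005) Probabilistically constrained linear programs and risk-adjusted controller design. \emph{SIAM J. Optim.} 15.
\bibitem[Lan and Zhou(2020)]{LZ} Lan G, Zhou Z (2020) Algorithms for stochastic optimization with function or expectation constraints. \emph{Comput. Optim. Appl.} 76.
\bibitem[Lauer(2024)]{Lauer} Lauer F (2024) Margin-based scenario approach to robust optimization in high dimension. \emph{IEEE Trans. Automat. Control}.
\bibitem[Liu and Xu(2025)]{LX} Liu W, Xu Y (2025) A SPIDER-type stochastic subgradient method for expectation-constrained nonconvex nonsmooth optimization. arXiv:2501.19214.
\bibitem[Luedtke and Ahmed(2008)]{LA} Luedtke J, Ahmed S (2008) A sample approximation approach for optimization with probabilistic constraints. \emph{SIAM J. Optim.} 19.
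\bibitem[Luedtke et al.(2010)]{LAN} Luedtke J, Ahmed S, Nemhauser GL (2010) An integer programming approach for linear programs with probabilistic constraints. \emph{Math. Program.} 122.
\bibitem[Nemirovski and Shapiro(2006)]{NS} Nemirovski A, Shapiro A (2006) Convex approximations of chance constrained programs. \emph{SIAM J. Optim.} 17.
\bibitem[Novikoff(1962)]{Nov} Novikoff ABJ (1962) On convergence proofs on perceptrons. \emph{Proc. Sympos. Math. Theory of Automata}.
\bibitem[Polyak(1967)]{Polyak} Polyak BT (1967) A general method for solving extremal problems. \emph{Soviet Math. Dokl.} 8.
\bibitem[Pr\'ekopa(1973)]{Prekopa} Pr\'ekopa A (1973) On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.
\bibitem[Rockafellar and Uryasev(2002)]{RU} Rockafellar RT, Uryasev S (2002) Conditional value-at-risk for general loss distributions. \emph{J. Banking Finance} 26.
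\bibitem[Tsybakov(2009)]{Tsy} Tsybakov AB (2009) \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Yu et al.(2017)]{YNW} Yu H, Neely MJ, Wei X (2017) Online convex optimization with stochastic constraints. \emph{Proc. NeurIPS}.
\bibitem[Yu et al.(2026)]{YLL} Yu K, Lee J, Lee D (2026) Constrained online convex optimization without Slater's condition. arXiv:2606.31480.
\bibitem[Zhang et al.(2021)]{ZZWX} Zhang L, Zhang Y, Wu J, Xiao X (2021) Solving stochastic optimization with expectation constraints efficiently by a stochastic augmented Lagrangian-type algorithm. arXiv:2106.11577.
\bibitem[Zhang et al.(2026)]{ZLXZ} Zhang Y, Liu B, Xiao X, Zhang L (2026) A quadratic-approximation-based stochastic approximation method for weakly convex stochastic programming. arXiv:2605.03400.
\end{thebibliography}

\end{document}
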